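\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\gr}{\mathrm{graph}}
\newcommand{\Defor}{\mathsf{Def}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\Ham}{\mathsf{Ham}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\gauge}{\mathsf{gauge}}
\newcommand{\ext}{\mathsf{ext\text{-}gauge}}

\begin{document}

\title{Equivalences of coisotropic submanifolds in a moving frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"atz and Zambon proved that, for a compact coisotropic submanifold, Hamiltonian isotopies correspond to gauge-equivalences in the $L_\infty$-algebra of Oh and Park, and symplectic isotopies to extended gauge-equivalences. We give a short, self-contained proof of both statements. After conjugation by fibrewise translations, the gauge equation says that a vector field is tangent to the zero section. Finally, we show by an example that compactness cannot be dropped.
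\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The small deformations of a Lagrangian submanifold are closed one-forms, and Hamiltonian isotopies change them by exact ones. For a coisotropic submanifold $C$, both parts of this description become non-linear. Closedness is replaced by the Maurer-Cartan equation of an $L_\infty$-algebra found by Oh and Park \cite{OP}, and the addition of an exact form by a gauge-equivalence. Indeed, for compact $C$, Sch\"atz and Zambon \cite{SZ} obtained identifications
\begin{align*}
\frac{\{\text{coisotropic sections}\}}{\text{Hamiltonian isotopies}}&\cong
\frac{\{\text{Maurer-Cartan elements}\}}{\text{gauge-equivalences}},\\[1ex]
\frac{\{\text{coisotropic sections}\}}{\text{symplectic isotopies}}&\cong
\frac{\{\text{Maurer-Cartan elements}\}}{\text{extended gauge-equivalences}}.
\end{align*}
The purpose of this note is to give a simpler proof of these results, which appear below as Theorems \ref{thm:main} and \ref{thm:moduli}.

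The idea is to hold the submanifold still. Let $s_t$ be a path of sections of the normal bundle of $C$, let $\tau_{s_t}$ be fibrewise translation by $s_t$, and let $\phi_t$ be the flow of a vector field $X_t$. Then
\begin{align*}
\phi_t(\gr(s_0))=\gr(s_t)
&\iff \tau_{s_t}^{-1}\circ\phi_t\circ\tau_{s_0}\ \text{ preserves } C\\
&\iff \tau_{s_t}^*X_t-\dot s_t\ \text{ is tangent to } C,
\end{align*}
because the vector field in the second line generates the isotopy in the first. By Taylor's formula, the last condition is the gauge equation. The existence of the flow needs no separate argument, since the vector field to be integrated lives on the fixed compact manifold $C$.

\medskip
\noindent{\bf Organization of the paper:}
Section \ref{sec:setting} fixes the setting. In Section \ref{sec:def} we sum the series that occur in the $L_\infty$-algebra. Section \ref{sec:isotopies} treats Hamiltonian and symplectic isotopies together and contains the main theorem. Section \ref{sec:noncompact} gives a counterexample for non-compact $C$, and Appendix \ref{app} covers Poisson structures.

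\medskip
\noindent{\bf Comparison with the literature:}
Theorems \ref{thm:main} and \ref{thm:moduli} are \cite[Theorems 3.21, 3.22, 4.18, 4.19]{SZ}. The Hamiltonian statement was obtained independently, for Jacobi manifolds, by L\^e, Oh, Tortorella and Vitagliano \cite[Section 4]{LOTV}. An earlier description of the Hamiltonian moduli space uses the BFV-complex \cite{S}.

The proof in \cite{SZ} rewrites the gauge equation in terms of projections along the moving graphs (Propositions 3.11 and 4.14 there), and relates the result to flows in three steps. Lemma 3.13 differentiates a reparametrized family of sections. Lemma 3.14, whose proof is due to Vitagliano, passes to the product with $[0,1]$. Lemma 3.15 obtains the flow by a cut-off and a maximal-time argument. That proof is adapted to log-symplectic manifolds in \cite{GZ}, and products with an interval are also used for the analogous results in \cite{SZfol}. Here the rewriting and all three lemmata are replaced by one application of the chain rule, Equation \eqref{eq:chain}. This is the textbook formula for the generator of a composition of isotopies; our contribution is to notice that it suffices.

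Two ingredients are due to Sch\"atz and Zambon. One is the summation formula of Lemma \ref{lem:taylor}, see \cite[Proposition 1.15]{SZent} and \cite[Remark 3.10]{SZ}, for which we give a shorter proof. The other is the replacement of a one-form $\beta$ by $\pi^*s^*\beta$ in Proposition \ref{prop:forward}, see \cite[Proposition 3.18 and Remark 4.15]{SZ}. No result of these papers is assumed.

\section{The local symplectic model}\label{sec:setting}

We recall the model in which the deformation problem is posed. Manifolds have no boundary, and all families are smooth in $t\in[0,1]$.

Let $C$ be a coisotropic submanifold of a symplectic manifold, $\omega_C$ the induced two-form, and $\pi\colon E\to C$ the dual of the bundle $\ker\omega_C$. A complement to $\ker\omega_C$ determines an embedding $j\colon E\to T^*C$, and
$$\Omega:=\pi^*\omega_C+j^*\omega_{T^*C}$$
is symplectic near the zero section. By Gotay's theorem \cite{G}, the ambient manifold is symplectomorphic to this model near $C$. We write $\Pi$ for the Poisson bivector field of $\Omega$.

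\begin{remark}
A one-form $\beta$ determines the vector field $X_\beta:=-\Pi^\sharp\beta$, which satisfies $\iota_{X_\beta}\Omega=\beta$. It is symplectic exactly when $\beta$ is closed. For a function $H$ we put $X_H:=X_{dH}=[\Pi,H]$. A submanifold $N$ is coisotropic if and only if $\Pi^\sharp$ maps the annihilator of $TN$ into $TN$.

For a multivector field $Z$ defined near $C$, let $P(Z)\in\Gamma(\wedge E)$ be the image of $Z|_C$ under the projection $TE|_C=TC\oplus E\to E$. Thus a vector field lies in $\ker P$ if and only if it is tangent to $C$, and a Poisson structure lies in $\ker P$ if and only if $C$ is coisotropic for it.
\end{remark}

\begin{definition}[\cite{SZent}]
A multivector field on a tubular neighborhood $U$ of $C$ in $E$ is {\bf fibrewise entire} if, in vector bundle charts $(x,y)$, its coefficients are given on each fibre of $U$ by their Taylor series at $y=0$.\footnote{We sum Taylor series by total degree. Everything below holds equally if absolute convergence is required.}
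\end{definition}

\begin{remark}
The bivector field $\Pi$ is fibrewise entire on a small enough $U$, as observed in \cite[Corollary 2.7]{SZent}. Indeed, the matrix of $\Omega$ has the form $A(x)+B(x,y)$, with $A$ invertible and $B$ linear in $y$. For small $y$ its inverse is $\sum_k(-A^{-1}B)^kA^{-1}$.
\end{remark}

As in \cite{SZ}, we work on any such neighborhood:
\begin{center}
\fbox{\parbox{11.5cm}{\centering
$U=-U$ is a tubular neighborhood of $C$ in $E$,\\
on which $\Omega$ is symplectic and $\Pi$ is fibrewise entire.}}
\end{center}

\section{Coisotropic sections}\label{sec:def}

\subsection{The $L_\infty[1]$-algebra}

We regard functions on $C$ as functions on $E$ via $\pi^*$, and sections of $E$ as fibrewise constant vertical vector fields. The $L_\infty[1]$-algebra of Oh and Park is $\Gamma(\wedge E)[1]$, with the brackets
$$\lambda_k(a_1,\dots,a_k)=P([\dots[[\Pi,a_1],a_2],\dots,a_k]),$$
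see \cite{OP,CF}. We shall use nothing but this formula. Series are understood to converge pointwise on $C$.

\begin{definition}
Let $\Gamma(U)$ be the set of sections of $E$ with values in $U$. We denote by $\Defor_U(C)$ the set of {\bf coisotropic sections}, i.e. those $s\in\Gamma(U)$ whose graph is coisotropic. We denote by $\MC_U$ the set of {\bf Maurer-Cartan elements} in $\Gamma(U)$, i.e. those $b\in\Gamma(U)$ for which
$$\sum_{k\ge1}\frac{1}{k!}\lambda_k(b,\dots,b)=P(e^{[\cdot,b]}\Pi)$$
converges to zero.
\end{definition}

\subsection{Summing the series}

For $s\in\Gamma(E)$ consider the translation
$$\tau_s\colon E\to E,\qquad e\mapsto e+s(\pi(e)).$$
It maps $C$ onto $\gr(s)$. So if $Z$ is a multivector field defined near $\gr(s)$, then $\tau_s^*Z:=(\tau_s^{-1})_*Z$ is defined near $C$.

\begin{lemma}\label{lem:taylor}
If $Z$ is fibrewise entire on $U$ and $s\in\Gamma(U)$, then the series $P(e^{[\cdot,-s]}Z)$ converges to $P(\tau_s^*Z)$.
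\end{lemma}

\begin{proof}
The flow of $s$ is $r\mapsto\tau_{rs}$, and $[Z,-s]=\mathcal{L}_sZ$. Hence, at $x\in C$, the series $e^{[\cdot,-s]}Z$ is the Taylor series at $r=0$ of the curve $r\mapsto(\tau_{rs}^*Z)_x$, evaluated at $r=1$. In a vector bundle chart this curve is
$$(\wedge D_r)\,Z(x,rs(x)),\qquad\text{where } D_r(u,v)=(u,\,v-r\,d_xs(u)).$$
The first factor is polynomial in $r$. By hypothesis, the Taylor series of the second factor converges at $r=1$ to $Z(x,s(x))$. So that of the product converges at $r=1$ to $(\tau_s^*Z)_x$. Now apply $P$.
\end{proof}

The graph of $s$ is coisotropic if and only if $C$ is coisotropic for $\tau_s^*\Pi$, that is, $P(\tau_s^*\Pi)=0$. Taking $Z=\Pi$ we recover \cite[Theorem 2.8]{SZent}:

\begin{corollary}\label{cor:MC}
The map $s\mapsto-s$ is a bijection $\Defor_U(C)\cong\MC_U$.
\end{corollary}

\section{Hamiltonian and symplectic isotopies}\label{sec:isotopies}

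We define the two geometric and the two algebraic relations of \cite{SZ} on $\Defor_U(C)$, and then compare them.

\subsection{Geometric equivalences}

By a local isotopy we mean a family of open embeddings $\phi_t\colon V\to U$ of an open set $V\subset U$, with $\phi_0$ the inclusion. It is the flow of a time-dependent vector field $X_t$ defined on $\phi_t(V)$. We call it symplectic if $X_t=X_{\beta_t}$ for a family of closed one-forms $\beta_t$, and Hamiltonian if moreover $\beta_t=dH_t$ for a family of functions $H_t$.

\begin{definition}
Two coisotropic sections $s_0,s_1$ are {\bf Hamiltonian equivalent}, $s_0\sim_\Ham s_1$, if they are joined by a path $s_t$ in $\Defor_U(C)$ such that
\begin{equation}\label{eq:geom}
\phi_t(\gr(s_0))=\gr(s_t)\qquad\text{for all }t\in[0,1]
\end{equation}
for some Hamiltonian local isotopy $\phi_t$ defined near $\gr(s_0)$. Allowing symplectic local isotopies defines {\bf symplectic equivalence}, $s_0\sim_\Sym s_1$.
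\end{definition}

\subsection{Algebraic equivalences}

A gauge-equivalence between elements $b_0,b_1$ of $\MC_U$ consists of a path $b_t$ in $\Gamma(U)$ joining them and a family $g_t\in\mathcal{C}^\infty(C)$ with
$$\dot b_t=\sum_{k\ge0}\frac{1}{k!}\lambda_{k+1}(g_t,b_t,\dots,b_t)=P(e^{[\cdot,b_t]}X_{\pi^*g_t}).$$
In an extended gauge-equivalence, $X_{\pi^*g_t}$ may be replaced by any family of fibrewise entire symplectic vector fields on $U$. We transport both notions to $\Defor_U(C)$ by putting $b_t=-s_t$, and absorb the overall sign into the vector field.

\begin{definition}
Two coisotropic sections $s_0,s_1$ are {\bf extended gauge-equivalent}, $s_0\sim_\ext s_1$, if they are joined by a path $s_t$ in $\Gamma(U)$ such that
\begin{equation}\label{eq:gauge}
\dot s_t=P(e^{[\cdot,-s_t]}X_t)\qquad\text{for all }t\in[0,1]
\end{equation}
for some family $X_t$ of fibrewise entire symplectic vector fields on $U$. They are {\bf gauge-equivalent}, $s_0\sim_\gauge s_1$, if one can take $X_t=X_{\pi^*f_t}$ with $f_t\in\mathcal{C}^\infty(C)$.
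\end{definition}

\begin{remark}\label{rem:basic}
For every $\alpha\in\Omega^1(C)$ the vector field $X_{\pi^*\alpha}$ is fibrewise entire on $U$, since its coefficients are combinations of those of $\Pi$ with factors depending only on $x$. In particular, this applies to $X_{\pi^*f_t}$.
\end{remark}

\subsection{The moving frame}

The next lemma involves no symplectic geometry.

\begin{lemma}\label{lem:frame}
Let $s_t$ be a path in $\Gamma(U)$, and let $X_t$ be a time-dependent vector field defined near $\{(t,e):e\in\gr(s_t)\}$, with flow $\phi_t$. If \eqref{eq:geom} holds, then
\begin{equation}\label{eq:tangent}
\dot s_t=P(\tau_{s_t}^*X_t)\qquad\text{for all }t\in[0,1].
\end{equation}
Conversely, if \eqref{eq:tangent} holds and $C$ is compact, then $\phi_t$ is defined near $\gr(s_0)$ for all $t\in[0,1]$ and satisfies \eqref{eq:geom}.
\end{lemma}

\begin{proof}
Put $W_t:=\tau_{s_t}^*X_t-\dot s_t$. Translations act as the identity on vertical vectors, so for any curve $c$ in $E$ the chain rule gives
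\begin{equation}\label{eq:chain}
\frac{d}{dt}\,\tau_{s_t}(c(t))=d\tau_{s_t}\big(\dot c(t)+\dot s_t\big).
\end{equation}
Thus $c(t)$ is an integral curve of $W_t$ if and only if $\tau_{s_t}(c(t))$ is one of $X_t$. In other words, the flow of $W_t$ is $\tau_{s_t}^{-1}\circ\phi_t\circ\tau_{s_0}$.

Now \eqref{eq:geom} says that this flow maps $C$ onto $C$, while \eqref{eq:tangent} says that $P(W_t)=0$, i.e. that $W_t$ is tangent to $C$. The first property implies the second. Conversely, if $W_t$ is tangent to $C$ and $C$ is compact, then $W_t|_C$ integrates to an isotopy of $C$ for $t\in[0,1]$. Since the domain of a flow is open, the flow of $W_t$ is then defined near $C$ up to time $1$.
\end{proof}

\subsection{Geometric equivalence $=$ algebraic equivalence}

One implication holds for arbitrary $C$.

\begin{proposition}\label{prop:forward}
Hamiltonian equivalence implies gauge-equivalence, and symplectic equivalence implies extended gauge-equivalence.
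\end{proposition}

\begin{proof}
Let $s_t$ be a path of coisotropic sections satisfying \eqref{eq:geom} for the flow of $X_{\beta_t}$, with $\beta_t$ closed. Put $\alpha_t:=s_t^*\beta_t$. The form $\beta_t-\pi^*\alpha_t$ pulls back to zero on the coisotropic submanifold $\gr(s_t)$, so $X_{\beta_t}-X_{\pi^*\alpha_t}$ is tangent to $\gr(s_t)$. Its pullback by $\tau_{s_t}$ therefore lies in $\ker P$, and
$$\dot s_t=P(\tau_{s_t}^*X_{\beta_t})=P(\tau_{s_t}^*X_{\pi^*\alpha_t})=P(e^{[\cdot,-s_t]}X_{\pi^*\alpha_t}).$$
The first equality is Lemma \ref{lem:frame}, and the last is Lemma \ref{lem:taylor} with Remark \ref{rem:basic}. As $\alpha_t$ is closed, this is an extended gauge-equivalence. If $\beta_t=dH_t$, then $\alpha_t=df_t$ for $f_t=H_t\circ s_t$, and it is a gauge-equivalence.
\end{proof}

\begin{proposition}\label{prop:backward}
If $C$ is compact, both implications can be reversed.
\end{proposition}

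\begin{proof}
Let $s_t$ and $X_t$ satisfy \eqref{eq:gauge}. By Lemma \ref{lem:taylor} this is Equation \eqref{eq:tangent}, so by Lemma \ref{lem:frame} the flow of $X_t$ is a local isotopy satisfying \eqref{eq:geom}. It is symplectic, so every $s_t$ is coisotropic. It is Hamiltonian if $X_t=X_{\pi^*f_t}$.
\end{proof}

The two propositions together prove the theorem of Sch\"atz and Zambon.

\begin{theorem}\label{thm:main}
Let $C$ be a compact coisotropic submanifold with local symplectic model $(U,\Omega)$. On $\Defor_U(C)$,
\begin{enumerate}
\item Hamiltonian equivalence coincides with gauge-equivalence;
\item symplectic equivalence coincides with extended gauge-equivalence.
\end{enumerate}
\end{theorem}

In view of Corollary \ref{cor:MC}, this describes both moduli spaces.

\begin{theorem}\label{thm:moduli}
For compact $C$, the map $s\mapsto-s$ induces bijections
\begin{align*}
\Defor_U(C)/\!\sim_\Ham\ &\cong\ \MC_U/\!\sim_\gauge,\\
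\Defor_U(C)/\!\sim_\Sym\ &\cong\ \MC_U/\!\sim_\ext.
\end{align*}
\end{theorem}

\begin{remark}
Equation \eqref{eq:tangent} involves $X_t$ only along $\gr(s_t)$. In Proposition \ref{prop:backward} we may therefore multiply $\pi^*f_t$ by a compactly supported function equal to $1$ near $\bigcup_t\gr(s_t)$. So part (1) of Theorem \ref{thm:main} also holds if Hamiltonian isotopies are required to be globally defined and compactly supported in $U$.
\end{remark}

\section{The non-compact case}\label{sec:noncompact}

Compactness was used only to integrate $W_t|_C$. It is shown in \cite[Remark 3.16]{SZ} that a given vector field may fail to produce an isotopy without this hypothesis. In the following example no other vector field does either, so both parts of Theorem \ref{thm:main} fail.

\begin{example}
Let $C=(0,1)^2\times\RR$, with coordinates $(x,y,q)$, and let $U=C\times\RR$, with fibre coordinate $p$ and $\Omega=dx\wedge dy+dq\wedge dp$. All sections are coisotropic, as their graphs are hypersurfaces. Take $s_t=tx\,\partial_p$ and $f=-xq$. The vector field $X_{\pi^*f}=q\,\partial_y+x\,\partial_p$ commutes with $s_t$, so \eqref{eq:gauge} holds and $s_0\sim_\gauge s_1$. Notice that $W_t=q\,\partial_y$ is incomplete.

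On the other hand,
$$s_0^*\Omega=dx\wedge dy,\qquad s_1^*\Omega=dx\wedge d(y-q).$$
The leaf spaces of the kernels of these forms are $(0,1)^2$ and $(0,1)\times\RR$, with their standard area forms. The first has finite area and the second does not. Hence no symplectomorphism maps $\gr(s_0)$ onto $\gr(s_1)$.
\end{example}

\appendix
\section{The Poisson case}\label{app}

Let $U=-U$ be a tubular neighborhood of the zero section of any vector bundle $E\to C$, and let $\Pi$ be a fibrewise entire Poisson structure on $U$ for which $C$ is coisotropic. The proofs of Corollary \ref{cor:MC} and of the Hamiltonian statements use only the formula $X_\beta=-\Pi^\sharp\beta$ and the fact that Hamiltonian flows preserve $\Pi$. Hence Theorem \ref{thm:main}(1) and the first bijection of Theorem \ref{thm:moduli} hold in this setting with the same proofs, which recovers the extension given in \cite[Appendix A]{SZ}. Non-degeneracy of $\Pi$ entered only in part (2), to write every symplectic vector field in the form $X_\beta$.

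\end{document}
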